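\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ocal}{\mathcal{O}}

\title[Determining a medium from a single wave]{On determining a penetrable medium from a single wave in even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of a refractive index $n$ from the far-field pattern of one incident plane wave whose frequency runs through an interval. In the plane, and in every even dimension, we prove that a bounded, compactly supported inhomogeneity with $n\geq1$, or with $n\leq1$, is determined by these data among all real bounded inhomogeneities of compact support. No smoothness, smallness, symmetry or condition on the rays is required. The plane wave can be replaced by almost any point source, whose position and signal may be unknown and are then recovered as well. The proof uses the logarithmic terms of the low-frequency expansion to produce one harmonic test polynomial of each degree.
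\end{abstract}

\maketitle

\section{Introduction}

In radar, sonar and seismic imaging, a medium is often probed by a single broadband wave. We consider the scalar model of this experiment. Let $d\geq2$ be even. By a \emph{contrast} we mean a real-valued, compactly supported function $m\in L^\infty(\RR^d)$, and $n=1+m$ is the corresponding refractive index. When $d=2$, one may think of $n$ as the relative permittivity of a dielectric cylinder, with the electric field parallel to its axis. Ordinary dielectrics in air satisfy $n\geq1$.

Fix a direction $\theta\in\Sp$. For a wave number $k>0$, the plane wave $u^i(x)=e^{ikx\cdot\theta}$ generates a total field $u=u^i+u^s$ satisfying
\begin{equation}\label{eq:helm}
\begin{cases}
\Delta u+k^2(1+m)u=0\quad\mbox{in } \RR^d,\medskip\\
\displaystyle\lim_{|x|\to\infty}|x|^{(d-1)/2}\big(\partial_{|x|}u^s-iku^s\big)=0,
\end{cases}
\end{equation}
where the limit is uniform in $\hat x=x/|x|$. The far-field pattern $u^\infty$ is defined by
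\begin{equation}\label{eq:far}
u^s(x)=\frac{e^{ik|x|}}{|x|^{(d-1)/2}}\Big(u^\infty(\hat x;k)+\Ocal(|x|^{-1})\Big),\qquad |x|\to\infty.
\end{equation}
Let $\Gamma\subset\Sp$ be a nonempty open set and let $\mathbb{K}\subset(0,\infty)$ be a nonempty open interval. Our main subject is the \emph{fixed angle} inverse problem
\begin{equation}\label{eq:ip1}
u^\infty(\hat x;k)\big|_{(\hat x,k)\in\Gamma\times\mathbb{K}}\longrightarrow m,\qquad \theta\ \mbox{fixed}.
\end{equation}
We also treat a passive version. Let $G(\cdot,y;k)$ be the radiating solution of $\Delta G+k^2(1+m)G=-\delta_y$, and let $G^\infty(\hat x,y;k)$ be its far-field pattern. A source at $y$ which emits a signal of finite duration generates the field $s(k)G(\cdot,y;k)$, where $s$ is an entire function. The point $y$ may lie inside the inhomogeneity. The second inverse problem is
\begin{equation}\label{eq:ip2}
s(k)G^\infty(\hat x,y;k)\big|_{(\hat x,k)\in\Gamma\times\mathbb{K}}\longrightarrow (m,y,s).
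\end{equation}

Both problems are formally determined: the data and the medium depend on $d$ variables. If all incident directions are available, uniqueness is classical \cite{Nac,Nov,Buk}. For one wave it is a long-standing question; see \cite{BeK}, and \cite{ELLPT} for a recent mention. The method of Bukhgeim and Klibanov \cite{BuK} uses a single measurement, but it needs initial data that do not vanish in the medium, which excludes a wave arriving from outside. For the Schr\"odinger equation, where the rays are straight and known, Stefanov \cite{Ste} proved generic uniqueness. Rakesh and Salo proved uniqueness from two opposite directions, and from one direction for almost symmetric or controlled potentials \cite{RS1,RS2}; see also \cite{MPS}. For a variable speed, Oksanen, Rakesh and Salo \cite{ORS} use finitely many waves and assume pseudoconvexity and the absence of caustics. Under a sign condition, information on the support of a potential is obtained in \cite{HZZZ}. We refer to \cite{KLN} for recent work on single-source problems with smooth coefficients in $\RR^3$.

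In this paper we prove uniqueness in \eqref{eq:ip1} for \emph{every} nonzero contrast with $m\geq0$ or $m\leq0$. The medium may be discontinuous, disconnected, trapping and of arbitrarily high contrast. The competing contrast is subject to no condition at all. For the same media we prove uniqueness in \eqref{eq:ip2} for all $y$ outside an explicit null set. The sign condition can be weakened to the invertibility of certain moment matrices, which holds for a residual set of contrasts. We do not settle odd dimensions, or the contrasts for which one of these matrices is singular.

Low-frequency expansions have been used in coefficient problems since Lavrent'ev \cite{Lav}. Testing their leading terms against harmonic functions is a known technique for problems with unknown sources \cite{LU,DLL,KM,Mor}. In \eqref{eq:ip1}, the leading term gives only the integrals of $m$ against harmonic polynomials, and the higher terms are nonlinear in $m$. In even dimensions the expansion also contains powers of $\log k$ (cf. \cite{KV,CD}). We show that the coefficient carrying the logarithm can be treated as an independent parameter $\sigma$. We then give $\sigma$ values far larger than its physical one. The choice $\sigma=k^{1/2-2l}$ makes the angular mode of degree $l$ appear at leading order. In the limit, the difference of two contrasts with the same data annihilates $h_lw$ for all harmonic polynomials $w$, where $h_l$ is a harmonic polynomial of degree exactly $l$. Such products span all polynomials.

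Section~\ref{sec:2} contains the integral representation of the fields and the separation of the logarithmic term. Section~\ref{sec:3} gives the two-parameter asymptotics. The uniqueness theorems are stated and proved in Section~\ref{sec:4}. Two auxiliary proofs are placed in the appendices.

\section{Integral representation and the logarithmic term}\label{sec:2}

We fix an open ball $B$, centred at the origin, which contains the supports of the contrasts and the source points under consideration. Let $\Ccal=C(\overline B)$, and let $\Mcal$ be the space of complex Borel measures on $\overline B$ with the total variation norm. We regard $L^1(B)$ as a subspace of $\Mcal$.

\subsection{Volume potentials}

Put $\nu=d/2-1$, which is a nonnegative integer. The radiating fundamental solution of $-\Delta-k^2$ is
\[
\Phi_k(x)=\frac i4\Big(\frac{k}{2\pi|x|}\Big)^{\nu}H^{(1)}_\nu(k|x|).
\]
For $k\in\CC$ we define $E_k:L^2(\Sp)\to\Ccal$ and $E_k':\Mcal\to L^2(\Sp)$ by
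\[
E_kg(x)=\int_{\Sp}e^{ikx\cdot\omega}g(\omega)\,d\omega,\qquad
E_k'\varrho(\omega)=\int e^{-ik\omega\cdot y}\,d\varrho(y).
\]
The operator $\Jcal_k=E_kE_k':\Mcal\to\Ccal$ is compact. It is convolution with the smooth kernel
\begin{equation}\label{eq:J}
\Jcal_k(x)=\int_{\Sp}e^{ikx\cdot\omega}\,d\omega=(2\pi)^{d/2}(k|x|)^{-\nu}J_\nu(k|x|).
\end{equation}
Any kernel in $L^1(2B)$ defines a bounded operator from $\Mcal$ to $L^1(B)$ by convolution and restriction to $B$. We use the same symbol for the kernel and the operator.

\begin{lem}\label{le:split}
There is an entire function $k\mapsto\Psi_k$ with values in $L^1(2B)$ such that
\begin{equation}\label{eq:split}
k^2\Phi_k=k^2\Psi_k+\sigma(k)\Jcal_k,\qquad \sigma(k):=-(2\pi)^{-d}k^d\log k,\qquad k>0.
\end{equation}
\end{lem}

\begin{proof}
Since $\nu$ is an integer, the series for the Bessel function $Y_\nu$ \cite[(10.8.1)]{DLMF} shows that
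\[
H_\nu^{(1)}(z)=\frac{2i}{\pi}J_\nu(z)\log z+z^{-\nu}e(z^2)
\]
for an entire function $e$. Take $z=k|x|$ and use \eqref{eq:J}. This gives
\[
\Phi_k(x)=-(2\pi)^{-d}k^{d-2}\big(\log k+\log|x|\big)\Jcal_k(x)+\frac i4(2\pi)^{-\nu}|x|^{2-d}e(k^2|x|^2).
\]
Let $\Psi_k$ be the sum of the terms not containing $\log k$. It has the required property because $\log|x|$ and $|x|^{2-d}$ are locally integrable.
\end{proof}

The next lemma is the usual solvability of the Lippmann--Schwinger equation, stated for measures. It is proved in Appendix~\ref{app:A}.

\begin{lem}\label{le:forward}
For every contrast $m$ and every $k>0$, the operator $I-k^2m\Phi_k$ is invertible on $\Mcal$. Its inverse is real-analytic in $k\in(0,\infty)$.
\end{lem}

\subsection{Integral representation and separation of the logarithm}

The two experiments have the same form. Define the primary source
\begin{equation}\label{eq:f}
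f(k)=\begin{cases}
m\,e^{ikx\cdot\theta}&\mbox{for problem \eqref{eq:ip1}},\\
s(k)\,\delta_y&\mbox{for problem \eqref{eq:ip2}},
\end{cases}
\end{equation}
which is an entire $\Mcal$-valued function of $k$, and the induced source
\[
\varrho(k)=(I-k^2m\Phi_k)^{-1}f(k).
\]
In the first case $\varrho=mu$ and $u^s=k^2\Phi_k*\varrho$. In the second case $sG=\Phi_k*\varrho$. By the asymptotics of the Hankel function, in either case the measured far-field pattern equals $E_k'\varrho(k)$ times a nonzero factor depending only on $k$ and $d$.

Consider two configurations $(m_j,f_j)$, $j=1,2$, of the same experiment. They have the same data precisely when
\begin{equation}\label{eq:data}
E_k'\varrho_1(k)=E_k'\varrho_2(k)\quad\mbox{on }\Gamma,\qquad k\in\mathbb{K}.
\end{equation}
For small $k>0$ we set
\begin{equation}\label{eq:RT}
R_j=(I-k^2m_j\Psi_k)^{-1}:\Mcal\to\Mcal,\qquad T_j=R_jm_j:\Ccal\to\Mcal,
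\end{equation}
and
\[
b_j=E_k'R_jf_j,\qquad A_j=E_k'T_jE_k,\qquad K=\Jcal_kT_1.
\]
The dependence of these objects on $k$ is not displayed. The operator $K$ is compact on $\Ccal$, and in operator norm
\begin{equation}\label{eq:RTasym}
R_j=I+\Ocal(k^2),\qquad T_j=m_j+\Ocal(k^2).
\end{equation}

\begin{lem}\label{le:indep}
Let $F$ be a holomorphic function on a bidisc centred at $(0,0)\in\CC^2$, with values in a Banach space. If $F(k,\sigma(k))=0$ for all small $k>0$, then $F\equiv0$.
\end{lem}

\begin{proof}
Write $F=\sum F_{ab}k^a\sigma^b$, where $\|F_{ab}\|\leq C\delta^{-a-b}$ for some $C,\delta>0$. Suppose that $F\not\equiv0$, and let $N$ be the least value of $a+db$ with $F_{ab}\neq0$. Choose $\varepsilon>0$ with $(1-\varepsilon)(N+1)>N$ and put $t=k^{1-\varepsilon}$. For small $k$ we have $k\leq t$ and $|\sigma(k)|\leq t^d$. The terms with $a+db>N$ therefore contribute $\Ocal(t^{N+1})=o(k^N)$ to $F(k,\sigma(k))$. Dividing by $k^N$, we find
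\[
\sum_{a+db=N}F_{ab}\big(-(2\pi)^{-d}\log k\big)^b\longrightarrow0\qquad\mbox{as }k\to0^+.
\]
The left side is a nonzero polynomial in $\log k$, so this is impossible.
\end{proof}

We now show that two media which respond identically to one wave also respond identically to a whole family of auxiliary waves.

\begin{lem}\label{le:family}
Assume \eqref{eq:data}. Then for all sufficiently small $k>0$ we have $b_1=b_2$. Moreover, let $v_0=E_kb_1$, or let $v_0=u^i$ in the case of problem \eqref{eq:ip1}. Then
\begin{equation}\label{eq:family}
E_k'(T_1-T_2)(I-\sigma K)^{-1}v_0=0
\end{equation}
for every $\sigma\in\CC$ such that $I-\sigma K$ is invertible on $\Ccal$.
\end{lem}

\begin{proof}
Both sides of \eqref{eq:data} are real-analytic on the connected manifold $\Sp$. By Lemma~\ref{le:forward} they are also real-analytic in $k>0$. Hence \eqref{eq:data} holds on all of $\Sp$ and for all $k>0$.

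For $(k,\sigma)$ in a small bidisc about the origin, a Neumann series defines the holomorphic functions
\[
\varrho_j(k,\sigma)=\big(I-k^2m_j\Psi_k-\sigma m_j\Jcal_k\big)^{-1}f_j(k),\qquad j=1,2.
\]
By \eqref{eq:split}, $\varrho_j(k,\sigma(k))=\varrho_j(k)$ for small $k>0$. Lemma~\ref{le:indep} gives
\begin{equation}\label{eq:two}
E_k'\varrho_1(k,\sigma)=E_k'\varrho_2(k,\sigma)
\end{equation}
on the whole bidisc.

Now fix a small $k>0$. The equation for $\varrho_j=\varrho_j(k,\sigma)$ can be written as $\varrho_j=R_jf_j+\sigma T_jE_kE_k'\varrho_j$. Applying $E_k'$ gives $E_k'\varrho_j=(I-\sigma A_j)^{-1}b_j$ for small $\sigma$. Comparing powers of $\sigma$ in \eqref{eq:two}, we obtain $A_1^pb_1=A_2^pb_2$ for all $p\geq0$. In particular $b_1=b_2$, and
\[
(A_1-A_2)A_1^pb_1=A_1^{p+1}b_1-A_2^{p+1}b_2=0.
\]
Since $K^pE_kb_1=E_kA_1^pb_1$, this says that
\begin{equation}\label{eq:krylov}
E_k'(T_1-T_2)K^pv_0=0,\qquad p=0,1,2,\ldots,
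\end{equation}
for $v_0=E_kb_1$. In problem \eqref{eq:ip1} we have $b_j=E_k'T_ju^i$. Thus $E_k'(T_1-T_2)u^i=0$ and $Ku^i=E_kb_1$, so \eqref{eq:krylov} also holds for $v_0=u^i$.

By \eqref{eq:krylov}, identity \eqref{eq:family} holds for small $\sigma$. Since $K$ is compact, the set of $\sigma$ for which $I-\sigma K$ is invertible is the complement of a closed discrete subset of $\CC$, and is therefore connected. The left side of \eqref{eq:family} is holomorphic on this set, so it vanishes there.
\end{proof}

\section{Low-frequency asymptotics of the auxiliary waves}\label{sec:3}

In this section we find the limit of $(I-\sigma K)^{-1}v_0$, suitably normalized, when $k\to0^+$ and $\sigma$ is a power of $k$. Constants may depend on the degree $l$, which is always fixed before the limit is taken.

\subsection{Expansion in spherical harmonics}

Let $\Hcal$ be the space of real harmonic polynomials on $\RR^d$, and let $\Hcal_{<l}$ consist of those of degree less than $l$, with $\Hcal_{<0}=\{0\}$. Let $\{Y_{j\mu}\}$ be a real orthonormal basis of $L^2(\Sp)$ in which $Y_{j\mu}$ is a spherical harmonic of degree $j$. The polynomials $H_{j\mu}(x)=|x|^jY_{j\mu}(\hat x)$ form a basis of $\Hcal$. For $k>0$ the Funk--Hecke formula gives
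\begin{equation}\label{eq:w}
E_kY_{j\mu}=(ik)^jw^k_{j\mu},\qquad
w^k_{j\mu}(x):=(2\pi)^{d/2}\frac{J_{j+\nu}(k|x|)}{(k|x|)^{j+\nu}}H_{j\mu}(x).
\end{equation}
The functions $w_{j\mu}^k$ are real, and there are constants $\gamma_j>0$ such that
\begin{equation}\label{eq:wlim}
w^k_{j\mu}\longrightarrow\gamma_jH_{j\mu}\quad\mbox{in }\Ccal\quad\mbox{as }k\to0^+.
\end{equation}
It also follows from \eqref{eq:w} that
\begin{equation}\label{eq:coef}
\int_{\Sp}(E_k'\varrho)\,Y_{j\mu}\,d\omega=(-ik)^j\int w^k_{j\mu}\,d\varrho,\qquad\varrho\in\Mcal.
\end{equation}

\begin{lem}\label{le:sph}
Let $l\geq0$. As $k\to0^+$, uniformly in $x,y\in\overline B$,
\begin{align}
\Jcal_k(x-y)&=\sum_{j<l}\sum_\mu k^{2j}w^k_{j\mu}(x)w^k_{j\mu}(y)+\Ocal(k^{2l}),\label{eq:Jexp}\\
(ik)^{-l}e^{ikx\cdot\theta}&=\sum_{j<l}\sum_\mu(ik)^{j-l}Y_{j\mu}(\theta)w^k_{j\mu}(x)+Z_l(x)+o(1),\label{eq:pexp}
\end{align}
where $Z_l=\gamma_l\sum_\mu Y_{l\mu}(\theta)H_{l\mu}$ is a nonzero homogeneous element of $\Hcal$ of degree $l$.
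\end{lem}

\begin{proof}
Put $e_x(\omega)=e^{ikx\cdot\omega}$. Let $\Pi_l$ be the orthogonal projection onto the spherical harmonics of degree less than $l$. By \eqref{eq:w},
\[
\Pi_le_x=\sum_{j<l}\sum_\mu(ik)^jw^k_{j\mu}(x)Y_{j\mu}.
\]
The projection $\Pi_l$ is bounded on $C(\Sp)$, and it fixes the Taylor polynomial $\sum_{j<l}(ikx\cdot\omega)^j/j!$. Hence
\begin{equation}\label{eq:tail}
\|e_x-\Pi_le_x\|_{C(\Sp)}=\Ocal(k^l).
\end{equation}
Since $\Jcal_k(x-y)=(e_x,e_y)_{L^2(\Sp)}$, formula \eqref{eq:Jexp} follows by orthogonality. Formula \eqref{eq:pexp} follows from \eqref{eq:wlim} and from \eqref{eq:tail} with $l+1$ in place of $l$, evaluated at $\omega=\theta$. Finally, $\sum_\mu Y_{l\mu}^2$ is a positive constant on $\Sp$, so $Z_l(\theta)>0$.
\end{proof}

\subsection{Two-parameter approximation}

For a contrast $m$ and $l\geq1$, define the moment matrix
\begin{equation}\label{eq:gram}
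\mathbf{G}_l(m)=\Big(\int m\,H_{j\mu}H_{j'\mu'}\,dx\Big)_{j,j'<l}.
\end{equation}
For $l=0$ the matrix is empty and is regarded as invertible.

\begin{thm}\label{th:limit}
Let $l\geq0$, suppose that $\mathbf{G}_l(m_1)$ is invertible, and put $\sigma_k=k^{1/2-2l}$. Then $I-\sigma_kK$ is invertible on $\Ccal$ for all small $k>0$.

Suppose further that, as $k\to0^+$, we have $r_k\to r$ in $\Ccal$ and $g_k\to g$ in $\Mcal$, and that $a^k_{j\mu}=\Ocal(k^{j-l})$ for $j<l$. Then the solution $v_k\in\Ccal$ of
\begin{equation}\label{eq:v}
(I-\sigma_kK)v_k=\sum_{j<l}\sum_\mu a^k_{j\mu}w^k_{j\mu}+r_k+\sigma_k\Jcal_kg_k
\end{equation}
converges in $\Ccal$ to the unique function $h$ satisfying
\begin{equation}\label{eq:h}
h-r\in\Hcal_{<l}+i\Hcal_{<l},\qquad \int m_1hw\,dx+\int w\,dg=0\quad\mbox{for all }w\in\Hcal_{<l}.
\end{equation}
\end{thm}

\begin{proof}
Let $N=\dim\Hcal_{<l}$, and index the coordinates of $\CC^N$ by the pairs $(j,\mu)$ with $j<l$. Define $W_k:\CC^N\to\Ccal$, $W_k':\Mcal\to\CC^N$ and a diagonal matrix $\Lambda_k$ by
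\[
W_k\alpha=\sum_{j<l}\sum_\mu\alpha_{j\mu}w^k_{j\mu},\qquad
(W_k'\varrho)_{j\mu}=\int w^k_{j\mu}\,d\varrho,\qquad
\Lambda_k=\mathrm{diag}\big(k^{2l-2j-1/2}\big).
\]
By \eqref{eq:wlim}, $W_k$ and $W_k'$ converge in norm to the operators $W_0$ and $W_0'$ formed with $\gamma_jH_{j\mu}$. By \eqref{eq:Jexp},
\begin{equation}\label{eq:Q}
\sigma_k\Jcal_k=W_k\Lambda_k^{-1}W_k'+Q_k,\qquad\|Q_k\|_{\Mcal\to\Ccal}=\Ocal(k^{1/2}).
\end{equation}
Since $j\leq l-1$, we also have
\begin{equation}\label{eq:Lam}
\Lambda_k=\Ocal(k^{3/2}),\qquad(\Lambda_ka^k)_{j\mu}=\Ocal(k^{l-j-1/2})=\Ocal(k^{1/2}).
\end{equation}

Introduce the additional unknown $\alpha_k=a^k+\Lambda_k^{-1}W_k'(g_k+T_1v_k)$. By \eqref{eq:Q}, equation \eqref{eq:v} together with this definition is equivalent to the system
\begin{equation}\label{eq:system}
\begin{pmatrix}I-Q_kT_1&-W_k\\ W_k'T_1&-\Lambda_k\end{pmatrix}
\begin{pmatrix}v_k\\ \alpha_k\end{pmatrix}
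=\begin{pmatrix}r_k+Q_kg_k\\ -\Lambda_ka^k-W_k'g_k\end{pmatrix}
\end{equation}
in $\Ccal\times\CC^N$. By \eqref{eq:RTasym}, \eqref{eq:Q} and \eqref{eq:Lam}, the operator on the left converges in norm to
\[
\begin{pmatrix}I&-W_0\\ W_0'm_1&0\end{pmatrix}.
\]
The Schur complement of the upper left entry is $W_0'm_1W_0=D\mathbf{G}_l(m_1)D$, where $D=\mathrm{diag}(\gamma_j)$. It is invertible by assumption. Hence the operator in \eqref{eq:system} is invertible for small $k$, and its inverse converges in norm.

Taking $a^k$, $r_k$ and $g_k$ equal to zero shows that $I-\sigma_kK$ is injective. It is therefore invertible, since $K$ is compact. In general, the right side of \eqref{eq:system} tends to $(r,-W_0'g)$. Thus $(v_k,\alpha_k)$ tends to the unique solution $(h,\alpha)$ of
\[
h-W_0\alpha=r,\qquad W_0'(m_1h)=-W_0'g.
\]
These equations are \eqref{eq:h}.
\end{proof}

The exponent of $\sigma_k$ is chosen so that both errors in the proof are small. The modes of degree at least $l$ enter through $Q_k$, and the large coefficients of the lower modes enter through $\Lambda_ka^k$.

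\begin{lem}\label{le:orth}
Suppose that $E_k'(T_1-T_2)v_k=0$ for all small $k>0$, and that $v_k\to h$ in $\Ccal$ as $k\to0^+$. Then
\begin{equation}\label{eq:orth}
\int(m_1-m_2)\,h\,w\,dx=0\qquad\mbox{for all }w\in\Hcal.
\end{equation}
\end{lem}

\begin{proof}
Fix any $j$ and $\mu$. By \eqref{eq:coef}, the measure $(T_1-T_2)v_k$ annihilates $w^k_{j\mu}$. By \eqref{eq:RTasym}, this measure tends to $(m_1-m_2)h$ in $\Mcal$. Now \eqref{eq:wlim} gives \eqref{eq:orth} for $w=H_{j\mu}$.
\end{proof}

\section{Unique recovery results for the medium and the source}\label{sec:4}

We first describe the media to which our theorems apply.

\begin{defn}\label{de:nd}
A contrast $m$ is \emph{nondegenerate} if $\mathbf{G}_l(m)$ is invertible for every $l\geq1$.
\end{defn}

\begin{lem}\label{le:examples}
The following statements hold.
\begin{enumerate}
\item[(i)] Every nonzero contrast with $m\geq0$, or with $m\leq0$, is nondegenerate.
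\item[(ii)] Let $0<r_1<r_2$. Suppose that $m\geq-M$ for $|x|<r_1$, that $m\geq c>0$ for $r_1<|x|<r_2$, and that $m\geq0$ for $|x|>r_2$. If $M<c\big((r_2/r_1)^d-1\big)$, then $m$ is nondegenerate.
\item[(iii)] Let $m$ be any contrast and let $\varphi\geq0$ be a nonzero contrast. Then $m+t\varphi$ is nondegenerate for all but countably many $t\in\RR$. In particular, the nondegenerate contrasts form a dense $G_\delta$ subset of $L^\infty(B;\RR)$.
\end{enumerate}
\end{lem}

\begin{proof}
A nonzero polynomial $w$ vanishes only on a null set. In case (i), the form $\int mw^2\,dx$ is therefore definite on $\Hcal$.

In case (ii), the averages of the subharmonic function $w^2$ over concentric balls increase with the radius. Hence, for $0\neq w\in\Hcal$,
\[
\int mw^2\,dx\geq\Big(c\big((r_2/r_1)^d-1\big)-M\Big)\int_{|x|<r_1}w^2\,dx>0.
\]

For (iii), note that $\det\mathbf{G}_l(m+t\varphi)$ is a polynomial in $t$ with leading coefficient $\det\mathbf{G}_l(\varphi)>0$. It has finitely many zeros for each $l$. Each of the conditions $\det\mathbf{G}_l(m)\neq0$ is open, which gives the last assertion.
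\end{proof}

The remaining ingredient is algebraic. Its proof is given in Appendix~\ref{app:B}.

\begin{lem}\label{le:products}
For each $l\geq0$, let $h_l$ be a nonzero element of $\Hcal$ of degree exactly $l$. Then the products $h_lw$, with $l\geq0$ and $w\in\Hcal$, span the space of all real polynomials on $\RR^d$.
\end{lem}

\subsection{Uniqueness from a single plane wave}

\begin{thm}\label{th:plane}
Let $d\geq2$ be even and let $\theta\in\Sp$ be arbitrary. Let $m_1$ be a nondegenerate contrast, for instance any nonzero contrast with $m_1\geq0$ or $m_1\leq0$. Let $m_2$ be any contrast. If the far-field patterns generated by $e^{ikx\cdot\theta}$ satisfy
\[
u_1^\infty(\hat x;k)=u_2^\infty(\hat x;k),\qquad(\hat x,k)\in\Gamma\times\mathbb{K},
\]
then $m_1=m_2$ almost everywhere.
\end{thm}

\begin{proof}
Fix $l\geq0$ and let $\sigma_k=k^{1/2-2l}$. For small $k>0$, Theorem~\ref{th:limit} allows us to define
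\[
v_k=(ik)^{-l}(I-\sigma_kK)^{-1}u^i.
\]
By Lemma~\ref{le:family}, $E_k'(T_1-T_2)v_k=0$. By \eqref{eq:pexp}, $v_k$ solves \eqref{eq:v} with
\[
a^k_{j\mu}=(ik)^{j-l}Y_{j\mu}(\theta),\qquad r_k\to Z_l,\qquad g_k=0.
\]
Hence $v_k$ converges to the solution $h_l$ of \eqref{eq:h} with $r=Z_l$ and $g=0$. This solution is real, because it is unique and the data are real. Thus $h_l\in Z_l+\Hcal_{<l}$ is a harmonic polynomial of degree exactly $l$.

Lemma~\ref{le:orth} shows that $m_1-m_2$ annihilates $h_lw$ for all $w\in\Hcal$. Since $l$ was arbitrary, Lemma~\ref{le:products} shows that $m_1-m_2$ annihilates every polynomial. As $m_1-m_2$ has compact support, it vanishes by the Weierstrass approximation theorem.
\end{proof}

\begin{rem}
If two contrasts are each of one sign, then either both vanish or Theorem~\ref{th:plane} applies to one of them. So the data in \eqref{eq:ip1} distinguish any two different media in the class consisting of all $n\geq1$ and all $n\leq1$.
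\end{rem}

\subsection{Uniqueness from an unknown point source}

For a contrast $m$ and $l\geq0$, let
\[
\mathcal{P}_l(m)=\Big\{P\in\Hcal_{<l+1}:\ \int mPw\,dx=0\ \mbox{ for all }w\in\Hcal_{<l}\Big\},
\]
and set
\[
\Sigma(m)=\bigcup_{l\geq0}\big\{y\in\RR^d:\ P(y)=0\ \mbox{ for all }P\in\mathcal{P}_l(m)\big\}.
\]
Counting dimensions shows that $\mathcal{P}_l(m)\neq\{0\}$. Hence $\Sigma(m)$ is a countable union of proper algebraic sets and has Lebesgue measure zero. If $m$ is radial and nondegenerate, then $\mathcal{P}_l(m)$ consists of the homogeneous harmonic polynomials of degree $l$, and $\Sigma(m)=\{0\}$.

\begin{thm}\label{th:point}
Let $d\geq2$ be even. Let $m_1$ be a nondegenerate contrast, let $y_1\in\RR^d\setminus\Sigma(m_1)$, and let $s_1\not\equiv0$ be entire. Let $m_2$ be any contrast, $y_2$ any point and $s_2$ any entire function. If
\[
s_1(k)G_1^\infty(\hat x,y_1;k)=s_2(k)G_2^\infty(\hat x,y_2;k),\qquad(\hat x,k)\in\Gamma\times\mathbb{K},
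\]
then $m_1=m_2$ almost everywhere, $y_1=y_2$ and $s_1=s_2$.
\end{thm}

\begin{proof}
For small $k>0$ we have $s_1(k)\neq0$ and $E_kb_1=s_1(k)\Jcal_kR_1\delta_{y_1}$. Fix $l\geq0$ and apply Theorem~\ref{th:limit} with $l+1$ in place of $l$, so that $\sigma_k=k^{-3/2-2l}$. Put
\[
v_k=\sigma_k(I-\sigma_kK)^{-1}\Jcal_kR_1\delta_{y_1}.
\]
By Lemma~\ref{le:family}, $E_k'(T_1-T_2)v_k=0$. The function $v_k$ solves \eqref{eq:v} with $a^k=0$, $r_k=0$ and $g_k=R_1\delta_{y_1}$, and $g_k\to\delta_{y_1}$ in $\Mcal$ by \eqref{eq:RTasym}. Therefore $v_k$ converges to the real polynomial $h_l\in\Hcal_{<l+1}$ determined by
\[
\int m_1h_lw\,dx=-w(y_1)\qquad\mbox{for all }w\in\Hcal_{<l+1}.
\]
If $h_l$ belonged to $\Hcal_{<l}$, this identity would give $P(y_1)=0$ for all $P\in\mathcal{P}_l(m_1)$, contrary to $y_1\notin\Sigma(m_1)$. So $h_l$ is nonzero and has degree exactly $l$. Lemmas~\ref{le:orth} and \ref{le:products} now give $m_1=m_2$.

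We recover the position from the harmonic moments of degrees zero and one, as is done for a small anomaly in \cite[Theorem 4.1]{DLL}. Since $b_1=b_2$, formulas \eqref{eq:coef}, \eqref{eq:wlim} and \eqref{eq:RTasym} give
\[
s_1(k)\big(H_{j\mu}(y_1)+o(1)\big)=s_2(k)\big(H_{j\mu}(y_2)+o(1)\big),\qquad k\to0^+.
\]
The case $j=0$ shows that $s_2(k)/s_1(k)\to1$. The case $j=1$ then gives $y_1=y_2$. Finally, $b_1=b_2$ now reads $(s_1(k)-s_2(k))E_k'R_1\delta_{y_1}=0$, and $E_k'R_1\delta_{y_1}$ tends to the constant function $1$. Hence $s_1=s_2$ for small $k>0$, and therefore everywhere.
\end{proof}

\begin{rem}
In both theorems, the far-field data may be replaced by the values of the field on a nonempty open subset of $\RR^d\setminus\overline B$, for $k\in\mathbb{K}$. The field is real-analytic in this connected exterior region, so these values determine its far-field pattern.
\end{rem}

\section{Concluding remark}

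In even dimensions, one plane wave determines every inhomogeneity whose contrast has one sign, and almost every unknown point source does the same. The argument takes place at zero frequency. This is why it needs neither regularity of the medium nor information about its rays. It relies on analytic continuation, and we claim no stability estimate.

Two cases are left open. The first is that of degenerate sign-changing contrasts, for example those with $\int m\,dx=0$. For them the limiting system in Theorem~\ref{th:limit} is singular for some $l$. The second is that of odd dimensions. There $k^2\Phi_k$ is entire in $k$, so there is no logarithm to separate and the proof of Lemma~\ref{le:family} does not apply.

\appendix

\section{Proof of Lemma~\ref{le:forward}}\label{app:A}

The argument is the standard one (cf. \cite[Chapter 8]{CK}). Translations act continuously on $\Phi_k\in L^1_{\mathrm{loc}}(\RR^d)$. By the Kolmogorov--Riesz criterion, $\Phi_k:\Mcal\to L^1(B)$ is therefore compact. So it is enough to show that $I-k^2m\Phi_k$ is injective.

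Suppose that $\varrho=k^2m\Phi_k\varrho$. Then $\varrho\in L^1(B)$. Since $\Phi_k\in L^{d/(d-1)}(2B)$, applying Young's inequality $d$ times gives $\varrho\in L^\infty(B)$. Thus $u=\Phi_k*\varrho\in H^2_{\mathrm{loc}}(\RR^d)$ is a radiating solution of $\Delta u+k^2(1+m)u=0$. As $m$ is real, Green's formula gives
\[
\operatorname{Im}\int_{|x|=r}\overline u\,\partial_ru\,dS=0
\]
for all large $r$. Together with the radiation condition, this implies $\int_{|x|=r}|u|^2\,dS\to0$ as $r\to\infty$. By Rellich's lemma, $u=0$ outside $B$. An $H^2_{\mathrm{loc}}$ solution of $\Delta u+Vu=0$ with bounded $V$ which vanishes on a nonempty open set vanishes identically \cite[Section 17.2]{Hor}. Hence $u=0$ and $\varrho=k^2mu=0$.

By Lemma~\ref{le:split}, $I-k^2m\Phi_k$ is holomorphic in $k$ near each point of $(0,\infty)$. The same is then true of its inverse. \qed

\section{Proof of Lemma~\ref{le:products}}\label{app:B}

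We use two classical facts (cf. \cite[Chapter 5]{ABR} and \cite[Chapter IV]{SW}). First, in the inner product $\langle P,Q\rangle=(P(\partial)Q)(0)$ on real homogeneous polynomials of a fixed degree, the orthogonal complement of the harmonic polynomials consists of the multiples of $|x|^2$. Second, as a consequence, no nonzero harmonic polynomial is divisible by $|x|^2$.

Let $Z\neq0$ be the homogeneous part of degree $l$ of $h_l$. It is harmonic. We claim that $Z(\partial):\Hcal\to\Hcal$ is surjective. If not, then for some $j$ there is a nonzero homogeneous $q\in\Hcal$ of degree $j$ with
\[
\langle Zq,w\rangle=\langle q,Z(\partial)w\rangle=0
\]
for all homogeneous $w\in\Hcal$ of degree $j+l$. Then $|x|^2$ divides $Zq$. For $d\geq2$ the polynomial $|x|^2$ is irreducible over $\RR$, so it divides $Z$ or $q$. This is impossible, and the claim follows.

If $h$ and $w$ are harmonic, then $\Delta(hw)=2\sum_a\partial_ah\,\partial_aw$, and each term on the right is again a product of harmonic functions. Iterating $l$ times gives
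\begin{equation}\label{eq:lap}
\Delta^l(h_lw)=2^l\sum_{a_1,\ldots,a_l}(\partial_{a_1}\cdots\partial_{a_l}h_l)(\partial_{a_1}\cdots\partial_{a_l}w)=2^l\,l!\,Z(\partial)w,\qquad w\in\Hcal.
\end{equation}

We show by induction on $l$ that every real polynomial $P$ with $\Delta^{l+1}P=0$ lies in $\sum_{j\leq l}h_j\Hcal$. For $l=0$ this holds because $h_0$ is a nonzero constant. Let $l\geq1$. The polynomial $\Delta^lP$ is harmonic. By the claim and \eqref{eq:lap}, there is $w\in\Hcal$ with $\Delta^l(P-h_lw)=0$. The induction hypothesis applies to $P-h_lw$. Since every polynomial is annihilated by some power of $\Delta$, the lemma follows. \qed

\end{document}
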